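\documentclass[aip,apl,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\um}{\,\mu\mathrm{m}}

\begin{document}

\title{Design of a tunable diamond-lens microcavity that exceeds the vibration tolerance of planar membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We propose a tunable Fabry-Perot microcavity built around a biconvex diamond lens, with a nitrogen-vacancy center $5\um$ from both faces. We show that the vibration tolerance of an open cavity is set by the intensity at the emitter per unit radiation force on the movable mirror, and derive an upper limit on it for planar samples with arbitrary coatings. The lens exceeds this limit by a factor of 3.7 at equal aperture, and is over ten times more tolerant than present membrane cavities. For an estimated loss of 800~ppm, our analytical model gives a zero phonon line extraction probability of at least 68\% at a vibration level for which 33\% emission was projected with a membrane.
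\end{abstract}

\maketitle

Quantum networks of nitrogen-vacancy (NV) centers in diamond are linked by interference of photons from the zero phonon line (ZPL)\cite{Kok,Pompili}. This line carries only $\beta_0\approx3\%$ of the emission. An open microcavity\cite{Hunger} containing a diamond membrane\cite{Janitz,Riedel} can increase this fraction while keeping the NV center far enough from surfaces to remain optically coherent\cite{Ruf}. However, the movable mirror that provides tunability also picks up cryostat vibrations. Bogdanovi\'c \emph{et al.}\cite{Bogdanovic} measured a length stability of 0.48~nm in such a cavity, and projected 33\% ZPL emission and a $10^3$-fold gain in entangling probability. The membrane design has since been optimized analytically\cite{vanDam}, operated in diamond-like modes\cite{Flagan,Koster}, and stabilized to 4--25~pm in dedicated cryostats\cite{Herrmann,Koster,Roth}. A recent NV spin-photon interface reached 18\% emission into the cavity mode and about 7\% after outcoupling\cite{Fischer}. All these cavities use a flat membrane and a mode waist of about $1\um$ or more. They therefore need a high finesse, which makes them sensitive to both vibrations and loss.

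Here we show that a flat sample sets a limit on vibration tolerance, and give a design that exceeds it. The diamond is shaped into a biconvex lens whose faces follow the wavefronts of a tightly focused mode. One face carries the output mirror. The other is bare and faces a concave fiber mirror that tunes the resonance. Trading finesse for focusing is an established idea\cite{Durak,Kelkar,Shadmany}, as are solid immersion lenses aligned to single NV centers\cite{Hadden,Jamali}. A wavefront-matched diamond surface was used as a modeling approximation by Janitz \emph{et al.}\cite{Janitz} The closest design is the monolithic hemispherical cavity of Ballesteros \emph{et al.}\cite{Ballesteros}, who also suggest a version with a movable element. Our contributions are the planar limit, a geometry that passes it with a deep emitter at the focus, and bounds on its efficiency and photon overlap under vibrations. This work is theoretical. We have neither fabricated nor numerically simulated the device, and our numbers follow from the formulas below.

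We first identify the parameters that govern the efficiency. As in earlier work\cite{Bogdanovic,vanDam}, we consider a single cavity mode that is much broader than the ZPL, and let all other decay proceed at the bulk rate $\gamma=(12~\mathrm{ns})^{-1}$. The displacement $x$ of the fiber mirror from resonance is constant during an emission, with $\langle x^2\rangle=\sigma^2$. We use $n=2.417$ and $\lambda=2\pi/k=637$~nm. The round-trip loss $\LL=T+\LL_0$ consists of the output transmission $T$ and the unwanted loss $\LL_0$, both relative to the power $P_d$ circulating in the diamond. The emission rate into the cavity is $\gamma C$, with $C=\beta_0F_P/(1+x^2/x_0^2)$. Here $F_P$ is the resonant Purcell factor and $x_0$ the half width of the resonance in length. Since $F_P\propto1/\LL$ and $x_0\propto\LL$, the products
\begin{equation}
B=\beta_0F_P\LL,\qquad \Lambda=\beta_0F_Px_0
\end{equation}
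do not depend on the finesse. We call them the loss tolerance and the vibration tolerance. The known bound on the Purcell factor averaged over Gaussian vibrations\cite{Herrmann} is $\sqrt{\pi/2}\,\Lambda/(\beta_0\sigma)$ in this notation.

With $t=T/B$, $l=\LL_0/B$ and $u=t+l$, the probability that an excited NV center sends a ZPL photon through the output mirror is
\begin{equation}
\eta(x)=\frac{T}{\LL}\frac{C}{1+C}=\frac{t}{u^2+u+(x/\Lambda)^2}.
\label{eq:eta}
\end{equation}
This is convex in $x^2$, so its average obeys $\bar\eta\ge t/(u^2+u+v^2)$, where $v=\sigma/\Lambda$. Choosing $t=\sqrt{l^2+l+v^2}$ maximizes the right side and gives
\begin{equation}
\bar\eta\ge\frac{1}{1+2l+2\sqrt{l^2+l+v^2}}.
\label{eq:lower}
\end{equation}
This holds for any distribution of the vibrations, and is the exact optimum for $\sigma=0$.

The vibration tolerance has a mechanical meaning. Consider a mode of energy $U$ that has field amplitude $E_0$ along the NV dipole and exerts an axial force $f$ on the fiber mirror. Inserting the mode volume $V=2U/(\epsilon_0n^2|E_0|^2)$ in $F_P=3(\lambda/n)^3Q/(4\pi^2V)$ gives
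\begin{equation}
F_P=\frac{3\pi\epsilon_0\omega|E_0|^2}{nk^3\kappa U},
\label{eq:FP}
\end{equation}
with energy decay rate $\kappa=\LL P_d/U$. Adiabatic invariance of $U/\omega$ gives $|d\omega/dx|=\omega f/U$, so $x_0=\kappa U/(2\omega f)$ and
\begin{equation}
\Lambda=\frac{3\pi\beta_0\epsilon_0}{2nk^3}\frac{|E_0|^2}{f}
=\frac{3\beta_0(\lambda/n)^3\,\nu}{8\pi^2V|d\nu/dx|}.
\label{eq:force}
\end{equation}
Among the membrane cavities compared by Herrmann \emph{et al.}\cite{Herrmann}, the best is that of Fl{\aa}gan \emph{et al.}\cite{Flagan} It has $V=4\lambda^3$ and $|d\nu/dx|=89$~MHz/pm, which gives $\Lambda=0.11$~nm.

We now ask how far a flat sample could be improved. Let the sample be any lossless, isotropic, planar dielectric stack with at least a thickness $D$ of diamond on each side of the emitter. The fiber mirror may have any shape. We assume a high-finesse mode whose field in the air gap consists of propagating waves at angles $\vartheta\le\alpha$ to the axis, with $\alpha\le90^\circ$. For any dipole orientation, Maxwell's equations then imply (see Supplementary Material)
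\begin{equation}
\Lambda\,\langle\cos\vartheta\rangle\le\frac{3\pi\beta_0M}{2nk^2},\quad
M=\frac{D+b}{\left[\frac{2}{\Delta}\sin\frac{\Delta D}{2}-b\right]^2}.
\label{eq:limit}
\end{equation}
The average is weighted by power, and
\begin{equation}
p_0=k\sqrt{n^2-\sin^2\alpha},\quad \Delta=nk-p_0,\quad b=\frac{1}{2p_0}.
\end{equation}
Any $D$ up to the actual depth may be used, provided that $\Delta D\le2\pi$ and the square bracket is positive. The limit arises because light entering a flat sample is confined to a narrow cone in the diamond. Coatings can enhance some directions in this cone at a deep emitter, but not all of them together.

For an emitter at least $1\um$ deep and unrestricted aperture, $M=1.61\um^{-1}$ and $\Lambda\langle\cos\vartheta\rangle\le0.97$~nm. For $\alpha=40^\circ$ and a depth of at least $2.7\um$, $M=0.61\um^{-1}$. Using $\langle\cos\vartheta\rangle\ge\cos\alpha$, we then find
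\begin{equation}
\Lambda\le0.48~\mathrm{nm}.
\label{eq:limit40}
\end{equation}

Curved faces remove the restriction to this cone. Consider a Gaussian beam in diamond with its waist $w_0$ at the NV center, divergence $\theta=2/(nkw_0)$ and Rayleigh range $z_R=w_0/\theta$. We place the faces at distances $h$ on either side of the waist and give them the wavefront radius $R=h+z_R^2/h$. The beam then meets the bare face at normal incidence. The transmitted part keeps its width and curvature, and the reflected part retraces the incident beam. The fiber mirror is matched to the wavefront in air. In paraxial theory the interface therefore causes no transverse mode mixing.

We adjust the two faces by less than $\lambda/2n$ so that antinodes lie at the NV center and on the bare face. Continuity of the field at this face makes the standing-wave amplitudes in diamond and air equal. The power circulating in air is thus $P_d/n$, and $f=2P_d/(nc)$. At the focus $|E_0|^2=16\xi P_d/(\pi n\epsilon_0cw_0^2)$, where $\xi\le1$ is the overlap of the dipole with the mode. Equations~(\ref{eq:FP}) and (\ref{eq:force}) give
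\begin{equation}
B=12\beta_0\xi\theta^2,\qquad \Lambda=\frac{3n\beta_0\xi\theta^2}{k}.
\label{eq:lens}
\end{equation}
The same expressions describe the diamond-like mode of a membrane\cite{vanDam}, but only at small $\theta$. At $\theta=0.3$, about 2\% of the beam would be totally reflected by a flat surface. For the lens, a vector treatment shows that wavefront matching persists at large angles. It reduces $\xi$ by a factor of 0.93 at $\theta=0.3$ (see Supplementary Material).

We take $\theta=0.3$, $h=5\um$ and $\xi=0.9$. Then $w_0=0.28\um$, $z_R=0.93\um$ and $R=5.17\um$. An air gap of $1\um$ requires a fiber mirror radius of $6.0\um$. All three surfaces extend to $40^\circ$ from the axis, which contains all but about 30~ppm of the beam. This design has
\begin{equation}
B=2.92\times10^{-2},\qquad\Lambda=1.79~\mathrm{nm}.
\end{equation}
Its vibration tolerance is 16 times that of the best membrane cavity above, and 3.7 times the planar limit of Eq.~(\ref{eq:limit40}) for the same aperture. It also exceeds the limit for unrestricted aperture and $1\um$ depth whenever the planar mode has $\langle\cos\vartheta\rangle\ge0.55$.

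We estimate the losses from the roughness $\sigma_r=0.35$~nm and the fiber coating reported by Bogdanovi\'c \emph{et al.}\cite{Bogdanovic} The bare face scatters\cite{vanDam} $(4\pi\sigma_r/\lambda)^2(n+1)(n-1)^2/n=135$~ppm. A coating that replicates the roughness of the other face scatters\cite{Bennett} $(4\pi n\sigma_r/\lambda)^2=278$~ppm, and we assign it another 70~ppm of loss. The fiber mirror contributes $120~\mathrm{ppm}/n=50$~ppm. Allowing about 270~ppm for clipping and shape errors gives $\LL_0=800$~ppm. This value is an assumption about fabrication quality, and we vary it below.

\begin{table}[t]
\caption{\label{tab}ZPL extraction probability under vibrations of rms amplitude $\sigma$. Values for the lens are lower bounds from Eq.~(\ref{eq:lower}) with $\LL_0=800$~ppm. Values for the membrane are upper bounds from Eq.~(\ref{eq:upper}) for Gaussian vibrations, $w_0=1.0\um$, no unwanted loss and any output mirror.}
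\begin{ruledtabular}
\begin{tabular}{cccc}
$\sigma$ (nm) & Lens, $T$ (\%) & Lens, $\bar\eta$ & Membrane, $\bar\eta$\\
\hline
0.10 & 0.52 & $\ge70\%$ & $\le51\%$\\
0.204 & 0.59 & $\ge68\%$ & $\le37\%$\\
0.34 & 0.74 & $\ge64\%$ & $\le28\%$\\
1.0 & 1.7 & $\ge44\%$ & $\le14\%$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares the lens with an idealized membrane cavity that has a diamond-like mode, $\xi=1$ and $w_0=1.0\um$. This reference has $B=2.53\times10^{-3}$ and $\Lambda=0.155$~nm, so it is more tolerant than the realized cavities above. The stabilities measured by Bogdanovi\'c \emph{et al.} are 0.48~nm in the quietest part of the cryostat cycle and 0.80~nm over the full cycle. These derive from Gaussian full widths at half maximum, and correspond to $\sigma=0.204$~nm and 0.34~nm. At these levels the lens extracts at least 68\% and 64\%. In the first case $F_P\approx145$, although $2\pi/\LL$ is only about 940. The cavity linewidth is about 6~GHz, consistent with our assumption of a broad cavity.

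The advantage remains without vibrations. Both tolerances are 11.5 times those of the reference. By Eq.~(\ref{eq:eta}), the lens is therefore more efficient at every vibration level as long as its unwanted loss is less than 11.5 times that of the membrane. With the same roughness and coatings, the membrane has $\LL_0=135+70+50=255$~ppm and reaches 54\% at $\sigma=0$. This is less than the lens reaches over the full cryostat cycle. For the picometer stability and 0.2~nm roughness of K\"oster \emph{et al.}\cite{Koster}, the two loss estimates become 522~ppm and 164~ppm. The lens then gives 76\% and the membrane 60\%.

Vibrations also change the frequency and duration of the emitted photon, which matters for entanglement. For two identical nodes that vibrate independently, the squared overlap $O$ of their photons, averaged over events in which both are extracted, satisfies (see Supplementary Material)
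\begin{equation}
1-\bar O\le\frac{v^2}{2u^2(1+u)^2}.
\label{eq:overlap}
\end{equation}
At $\sigma=0.204$~nm, an output mirror with $T=1\%$ gives $\bar O\ge0.97$ together with $\bar\eta\ge65\%$. Spectral diffusion of the emitter is not included in this figure.

The efficiency degrades slowly with imperfections. At $\sigma=0.204$~nm, halving $\xi$ to account for a misplaced or misoriented dipole leaves $\bar\eta\ge56\%$. Raising $\LL_0$ to 2,000~ppm instead leaves $\bar\eta\ge57\%$, and at 7,000~ppm the lens still outperforms the lossless reference. The cost of the design lies in fabrication. Each lens serves one NV center, so lateral scanning is lost. An emitter 50~nm off axis loses 6\% in $\xi$. A thickness error $\delta$ divides $\Lambda$ by\cite{vanDam} $1+(n^2-1)\sin^2(nk\delta)$, which is 1.27 for $\delta=10$~nm. The centers of curvature of the faces are $0.35\um$ apart, so a lateral offset of 20~nm between them tilts the mode by $3^\circ$. Double-sided shaping with this accuracy, and uniform coating of the steep surfaces, remain to be demonstrated.

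In conclusion, we have derived a limit on the vibration tolerance of open microcavities with planar samples, and shown that a wavefront-matched diamond lens exceeds it. In our model the lens extracts a ZPL photon with at least 68\% probability at the vibration level for which 33\% emission, before outcoupling loss, was projected\cite{Bogdanovic}. For two-photon entangling schemes this multiplies the projected $10^3$-fold gain by a further $(68/33)^2\approx4$. Over the full cryostat cycle, the success probability is more than five times that of the optimized lossless membrane reference.\\

\emph{Supplementary Material}: The derivations of the planar limit, the lens mode and the vibration averages follow the references.

\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplementary Material}

\emph{Limit for planar samples.} We bound the field that incident plane waves can produce at the emitter by Bessel's inequality, in the manner of the large sieve\cite{Montgomery}. No paraxial approximation is made.

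Place the emitter at the origin. The permittivity $\varepsilon(z)$ is real and positive, equals $n^2$ for $|z|<D$, and equals 1 above the sample. A plane wave of unit electric amplitude arrives from the air with in-plane wave vector $\bm q$ and $k_z=\sqrt{k^2-q^2}$. Its axial wave number in the diamond, $p=\sqrt{n^2k^2-q^2}$, lies in $[p_0,nk]$. The electric field $e(z)$ for TE polarization and the scaled magnetic field $g(z)=\mu_0cH(z)$ for TM polarization obey
\begin{align}
-e''-k^2\varepsilon e&=(k_z^2-k^2)\,e,\\
-\varepsilon(g'/\varepsilon)'-k^2\varepsilon g&=(k_z^2-k^2)\,g.
\end{align}
These problems are self-adjoint with weights 1 and $1/\varepsilon$. In each, the scattering states incident from the air are orthogonal with normalization $2\pi\delta(k_z-k_z')$. Write $[\![\,\cdot\,]\!]$ for the integral $\int dk_z/2\pi$ over $k\cos\alpha\le k_z\le k$. For a real function $\chi$ supported in $|z|<D$, Bessel's inequality gives
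\begin{equation}
\Big[\!\Big[\,\Big|\!\int\!\chi e\,dz\Big|^2\Big]\!\Big]\le\|\chi\|^2,\quad
\Big[\!\Big[\,\Big|\!\int\!\chi g\,dz\Big|^2\Big]\!\Big]\le n^2\|\chi\|^2,
\label{eq:bessel}
\end{equation}
where $\|\chi\|^2=\int\chi^2dz$.

In the diamond $e(z)=e(0)\cos pz+e'(0)\sin(pz)/p$, and likewise for $g$. Let $\bar p=(p_0+nk)/2$. The choice $\chi=\cos\bar pz$ selects the first term, and $\chi=\sin\bar pz$ the second. Their overlaps with $\cos pz$ and $\sin pz$ are, respectively,
\begin{equation}
\frac{\sin(p-\bar p)D}{p-\bar p}\pm\frac{\sin(p+\bar p)D}{p+\bar p}
\ge\frac2\Delta\sin\frac{\Delta D}{2}-b.
\end{equation}
Here we used $|p-\bar p|\le\Delta/2$, $p+\bar p\ge2p_0$, and the fact that $\sin(y)/y$ decreases on $[0,\pi]$. Both choices have $\|\chi\|^2\le D+b$. Equation~(\ref{eq:bessel}) therefore yields
\begin{equation}
\begin{gathered}
{[\![|e(0)|^2]\!]}\le M,\qquad [\![|g(0)|^2]\!]\le n^2M,\\
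{[\![|g'(0)/p|^2]\!]}\le n^2M.
\end{gathered}
\end{equation}
The TM electric field at the emitter has components of magnitude $|e_\parallel|=|g'(0)|/(kn^2)$ and $|e_z|=q|g(0)|/(kn^2)$. Since $p\le nk$ and $q\le k$, we have $[\![|e_\parallel|^2]\!]\le M$ and $[\![|e_z|^2]\!]\le M/n^2$.

Let $\bm e_j$ be the field at the emitter for polarization $j$, and $\bm d$ the unit dipole vector. Integration over the azimuth $\varphi$ of $\bm q$ removes the cross terms, so that
\begin{align}
\sum_j\int d\varphi\,[\![|\bm d\cdot\bm e_j|^2]\!]
&=\pi d_\parallel^2[\![|e(0)|^2+|e_\parallel|^2]\!]\nonumber\\
&\quad+2\pi d_z^2[\![|e_z|^2]\!]\le2\pi M.
\label{eq:sum}
\end{align}
Whatever the shape of the fiber mirror, the light it sends to the sample has some plane-wave amplitudes $a_j(\bm q)$. Its power and the resulting field are
\begin{align}
P&=\frac{\epsilon_0c}{2}\sum_j\int\frac{d^2q}{(2\pi)^2}\frac{k_z}{k}|a_j|^2,\\
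E_0&=\sum_j\int\frac{d^2q}{(2\pi)^2}\,a_j\,\bm d\cdot\bm e_j.
\end{align}
The Cauchy-Schwarz inequality, $d^2q=k_z\,dk_z\,d\varphi$ and Eq.~(\ref{eq:sum}) give
\begin{equation}
|E_0|^2\le\frac{2P}{\epsilon_0c}\sum_j\int\frac{d^2q}{(2\pi)^2}\frac{k}{k_z}|\bm d\cdot\bm e_j|^2\le\frac{2PkM}{\epsilon_0c}.
\end{equation}
In the high-finesse limit the sample returns each component with the same power and angle. The momentum flux across the gap is then $f=2P\langle\cos\vartheta\rangle/c$. Inserting both results in Eq.~(\ref{eq:force}) proves Eq.~(\ref{eq:limit}). The numerical values use $\Delta=2.136\um^{-1}$ and $b=0.023\um$ for $\alpha=90^\circ$, and $\Delta=0.859\um^{-1}$ and $b=0.022\um$ for $\alpha=40^\circ$.

\medskip
\emph{Paraxial modes of the lens cavity.} At the bare face the beam has radius $W=\theta\sqrt{h^2+z_R^2}=1.53\um$. Refraction at a surface of radius $R$ changes a wavefront radius $R_d$ into $R_a$, where $1/R_a=n/R_d-(n-1)/R$. Thus $R_d=R$ gives $R_a=R$. The complex beam parameter in air is $[1/R-2i/(kW^2)]^{-1}=(4.30+1.94i)\um$. After $1\um$ the wavefront radius is $6.0\um$, and the Gouy phase has advanced by $\zeta_a=0.073$.

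All Hermite-Gauss modes of this family share $W$ and $R$ on both sides of the face. Reflection and transmission thus map each mode onto itself, and each obeys a one-dimensional resonance condition. With nodes at the mirrors and one-way phases $\Phi_d$ and $\Phi_a$ in diamond and air, continuity of the field and its derivative requires $n\cot\Phi_d+\cot\Phi_a=0$. Our fundamental mode has $\Phi_d=\Phi_a=\pi/2$ modulo $\pi$. The Gouy phase across the diamond is $\pi-\zeta_d$, with $\zeta_d=2\arctan(z_R/h)=0.369$. Modes of order $N$ are therefore resonant at
\begin{equation}
kx=N\zeta_a-\arctan(n\tan N\zeta_d)\pmod\pi.
\end{equation}
For $1\le N\le8$ this gives $|x|>65$~nm, far outside the range of the vibrations. Higher orders have radii $W\sqrt{N+1}>3W$ and overfill the aperture. This justifies treating a single transverse mode. By rotational symmetry, lateral motion and tilt of the fiber cause no first-order frequency shift.

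\medskip
\emph{Beyond the paraxial approximation.} We now keep $\theta$ arbitrary and expand in $1/(kh)$. Use spherical coordinates $(r,\vartheta,\varphi)$ about the emitter, and take the far-field pattern of the electromagnetic Gaussian beam\cite{Sheppard},
\begin{equation}
\bm A=\psi\,(\hat{\bm\vartheta}\cos\varphi-\hat{\bm\varphi}\sin\varphi),\quad
\psi=(1+\cos\vartheta)\,e^{\mu\cos\vartheta},
\end{equation}
with $\mu=2/\theta^2$. For an outgoing multipole of order $j$ and wave number $K$, the tangential parts of $r\bm E$ and $r\bm H$ are proportional to a Riccati-Hankel function or its derivative. Both behave as $e^{iKr}[1+ij(j+1)/(2Kr)+O(r^{-2})]$. The pattern $\bm A$ is expanded in multipoles by expanding $\psi$ in the Wigner functions $d^j_{11}(\vartheta)$. On these, $j(j+1)$ is the eigenvalue of
\begin{equation}
\mathcal D=-\frac{1}{\sin\vartheta}\partial_\vartheta\sin\vartheta\,\partial_\vartheta+\frac{2}{1+\cos\vartheta}.
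\end{equation}
Differentiation gives $\mathcal D\psi=S\psi$, with
\begin{equation}
S(\vartheta)=2-2\mu+4\mu\cos\vartheta-\mu^2\sin^2\vartheta.
\end{equation}
Because $S$ is a real scalar, the first-order correction changes neither amplitude nor polarization. All tangential components share the phase $Kr+S/(2Kr)$, so the vector beam has well-defined wavefronts to this order.

We place each diamond face on such a wavefront, with $K=nk$. The wave in air starts with constant phase on the bare face, and between radii $r_1$ and $r_2$ it gains the phase $k(r_2-r_1)+(S/2k)(1/r_2-1/r_1)$. The bare face and a fiber mirror of nominal distance $h_m$ are therefore
\begin{align}
r_1&=h-\frac{S}{2n^2k^2h},\\
r_2&=h_m-\frac{S}{2k^2}\left(\frac1{h_m}-\frac1h+\frac1{n^2h}\right).
\end{align}
The coated face has the same form as the bare one. The beam and its time reverse form a standing wave, with a node of the tangential electric field on both mirrors and of the tangential magnetic field on the bare face. All boundary conditions hold up to $O((kh)^{-2})$ at fixed $\theta$ and $h_m/h$. The power in air is again $P_d/n$. Its axial force is at most $2P_d/(nc)$, so oblique propagation can only increase $\Lambda$.

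Each traveling beam has a focal field\cite{Richards} of magnitude $(nk/2\pi)|\int\bm A\,d\Omega|$ and a power $(n\epsilon_0c/2)\int\psi^2d\Omega$. The azimuthal average of $\bm A$ along the dipole is $\psi(1+\cos\vartheta)/2$. Performing the integrals, and dropping terms of order $e^{-\mu}$, gives the paraxial focal intensity multiplied by
\begin{equation}
\frac{(1-\theta^2/2+\theta^4/8)^2}{1-\theta^2/4+\theta^4/32},
\end{equation}
which is 0.93 at $\theta=0.3$. The mode is thus established both for small $\theta$ and for large $kh$. We have not computed the residual diffraction loss at finite $\theta$ and $h$, which forms part of the parameter $\LL_0$.

\medskip
\emph{Upper bound under Gaussian vibrations.} Let $\ell^2=u^2+u$. The Gaussian average of Eq.~(\ref{eq:eta}) is $\bar\eta=t\,m(\ell/v)/(\ell v)$, where $m(y)=e^{y^2/2}\int_y^\infty e^{-s^2/2}ds$. Sampford's inequality\cite{Sampford} states that $m(y)<4/(3y+\sqrt{y^2+8})$ for $y\ge0$. Since $\sqrt{y^2+8}\ge(y+8)/3$, we have $m(y)<6/(5y+4)$. Using $t\le u$ and setting $\rho=\sqrt{1+1/u}$,
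\begin{equation}
\bar\eta\le6\Big/\min_{\rho>1}\left(\frac{5\rho^2}{\rho^2-1}+4v\rho\right).
\label{eq:upper}
\end{equation}
The function in parentheses is convex, with its minimum where $5\rho=2v(\rho^2-1)^2$. For the four rows of Table~\ref{tab}, $\rho=1.93$, 1.67, 1.52 and 1.31, and the minima are 11.8, 16.6, 22.1 and 45.7.

\medskip
\emph{Photon overlap.} For a broad cavity, node $j$ emits a wave packet proportional to $e^{-\Gamma_j\tau/2}$ at times $\tau\ge0$. Here $\Gamma_j=\gamma(1+1/Z_j)$ and $Z_j=u+iX_j$, with $X_j=x_j/\Lambda$. The squared overlap of the normalized packets is
\begin{equation}
O=\frac{4\,\mathrm{Re}\,\Gamma_1\,\mathrm{Re}\,\Gamma_2}{|\Gamma_1+\Gamma_2^*|^2}
=1-\frac{|\Gamma_1-\Gamma_2|^2}{|\Gamma_1+\Gamma_2^*|^2}.
\end{equation}
We have $|\Gamma_1-\Gamma_2|=\gamma|X_1-X_2|/|Z_1Z_2|$, and
\begin{equation}
\frac{|\Gamma_1+\Gamma_2^*|}{\gamma}\ge2+\frac{u}{|Z_1|^2}+\frac{u}{|Z_2|^2}\ge2+\frac{2u}{|Z_1Z_2|}.
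\end{equation}
Since $|Z_1Z_2|\ge u^2$, it follows that
\begin{equation}
1-O\le\frac{(X_1-X_2)^2}{4u^2(1+u)^2}.
\end{equation}
Conditioning on the extraction of both photons weights the displacements by $\eta(x_1)\eta(x_2)$, which leaves them independent and identically distributed. Because $\eta$ decreases with $x^2$, the weighted mean of $X_j^2$ is at most $v^2$. The weighted mean of $(X_1-X_2)^2$ is thus at most $2v^2$, which proves Eq.~(\ref{eq:overlap}).

\end{document}
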